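\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\bls}{\mathrm{bs}}
\newcommand{\mm}{\mathrm{mm}}
\newcommand{\Sort}{\mathrm{Sort}}

\title{Disjoint maximal monomials in Boolean functions of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Boolean functions of degree $d$ with $d^{1.03}$ pairwise disjoint
maximal monomials, each of degree $(1-o(1))d$. Thus superlinearly many disjoint
sets of variables can each dictate the value of the function, on every input.
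We also show that a bound of $O(d^{\beta})$ on the number of disjoint maximal
monomials implies $\DT(f)\le\deg(f)^{1+\beta}$. A linear bound would therefore
have settled the relationship between decision tree depth and degree, and our
construction rules such a bound out. The relationship itself remains open.
\end{abstract}

\section{Introduction}

How many disjoint sets of variables can each dictate the value of a Boolean
function of degree $d$? Say that a set $B$ \emph{controls} $f$ if, however the
variables outside $B$ are fixed, the variables in $B$ can still give $f$ either
value. Nisan and Smolensky (see \cite{BdW}) observed that a monomial of top
degree controls $f$, and the same is true of every maximal
monomial.\footnote{A monomial of $f$ is maximal if no other monomial of $f$
contains it.} Querying such monomials one after another gives Midrij\=anis's
inequality \cite{Midj}
\begin{equation}\label{midj}
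\DT(f)\le \bls(f)\cdot\deg(f)
\end{equation}
between decision tree depth, block sensitivity and degree. Nisan and Szegedy
\cite{NS} proved $\bls(f)\le 2\deg(f)^2$, and after improvements by Tal
\cite{Tal} and Wellens \cite{Wel}, inequality (\ref{midj}) yields
\begin{equation}\label{cubic}
\DT(f)\le\sqrt{2/3}\cdot\deg(f)^3+\deg(f).
\end{equation}
The observation of Nisan and Smolensky also drives the bounds on the number of
relevant variables in \cite{CHS,Wel}, and the recent proof by Kothari,
Kovacs-Deak, Wang and Yang \cite{KKWY} that rational degree is polynomially
related to degree. As far as we know, the exponent $3$ in (\ref{cubic}) is the
best in print. The largest known separation is quadratic \cite{GPW,Pab}.

There is an evident loss in passing to block sensitivity. Sensitive blocks may
depend on the input, whereas a maximal monomial contains a sensitive block at
all inputs at once. So let $\mm(f)$ be the largest number of pairwise disjoint
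maximal monomials of $f$. Then $\mm(f)\le\bls(f)$, and it is natural to guess
that $\mm(f)$ is at most linear in the degree.\footnote{We have not seen this
conjectured in print.} An influence count proves $\deg(f)$ to be the correct
bound for controlling sets of size at most two (Fact \ref{small}). Kushilevitz's
function \cite{NW}, which has $\bls(f)=\deg(f)^{\log_3 6}$, has no two disjoint
maximal monomials. Ambainis's iterated sort function \cite{Amb} has
$\deg(f)^{\log_2 3}$ disjoint sensitive blocks at \emph{every} input, and yet it
has $\mm(f)=\deg(f)$ exactly. Our main result is that the guess is wrong by a
polynomial factor.

\begin{theorem}\label{main}
There are Boolean functions of arbitrarily large degree $d$ which have at least
$d^{1.03}$ pairwise disjoint maximal monomials, each of degree $(1-o(1))d$.
\end{theorem}

We know of no earlier function with more than $\deg(f)$ disjoint maximal
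monomials, or even with more than $\deg(f)$ disjoint controlling sets. The
construction also has a consequence for larger alphabets. On $\{0,1\}^n$, the
only Boolean functions that are nonconstant on every edge are parity and its
negation, which have full degree. On a large enough alphabet the analogous
statement fails badly.

\begin{coro}\label{lines}
For infinitely many $n$ there are a finite set $\Sigma$ and a function
$\phi:\Sigma^n\to\{\pm1\}$ which is nonconstant on every axis-parallel line, but
is a sum of real functions of at most $n^{0.97}$ coordinates each.
\end{coro}

Our interest in $\mm(f)$ comes from the fact that it can take the place of
block sensitivity in (\ref{midj}), at the level of exponents.

\begin{theorem}\label{depth}
Let $C,\beta>0$, and suppose that $\mm(f)\le C\deg(f)^{\beta}$ for every
nonconstant Boolean function $f$. Then every Boolean function satisfies
\[
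\DT(f)\le\deg(f)^{1+\beta}.
\]
\end{theorem}

A linear bound on $\mm(f)$ would thus have given the optimal inequality
$\DT(f)\le\deg(f)^2$. In the other direction, a superquadratic separation can
exist only if $\mm(f)$ is sometimes superlinear. Theorem \ref{main} closes the
first route and establishes this necessary condition for the second. It also
shows that an algorithm which repeatedly queries a maximal monomial can make
$\Omega(d^{2.03})$ queries. In the Appendix we show that insisting on monomials
of top degree, as Midrij\=anis does, does not restore a quadratic bound.

We fall short of the larger goal, which is to determine the exponent relating
$\DT(f)$ to $\deg(f)$. Our functions have decision trees of depth $O(d^{1.8})$,
so they give no new separation between these two measures.

The proof of Theorem \ref{main} combines two constructions, neither of which
beats the linear bound by itself. The first is the $k$-fold iterated sort
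function. Two of its monomials, chosen at random, share one variable on average,
but their intersection is a critical branching process and so is empty with
probability $1-O(1/k)$. The second is a tournament whose winner announces many
bits. It wastes a factor of $2$ in the degree, but reading many of the announced
bits costs little more than reading one. Together they replace the \emph{size}
of an intersection by the \emph{probability that it is nonempty}, and for large
$k$ this gains more than the factor of $2$. \\

\noindent\textbf{Organization:} Section \ref{sec_prelim} fixes notation. In
Section \ref{sec_construction} we outline the construction, develop its
ingredients, and prove Theorem \ref{main} and Corollary \ref{lines}. Section
\ref{sec_depth} contains the proof of Theorem \ref{depth}, and Section
\ref{sec_open} lists some open problems.

\section{Preliminaries}\label{sec_prelim}

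Boolean functions will be written as maps $f:\{\pm1\}^n\to\{\pm1\}$.

\subsection{Complexity measures}

Every real function on $\{\pm1\}^n$ has a unique expansion
$f(x)=\sum_{S\subseteq[n]}\hat f(S)x^S$, where $x^S=\prod_{i\in S}x_i$. A set
$S$ with $\hat f(S)\ne0$ is a \textbf{monomial} of $f$, and the largest size of
a monomial is the \textbf{degree} $\deg(f)$. The maximal monomials, and hence
the degree, do not change if we use variables in $\{0,1\}$ instead.

The \textbf{decision tree depth} $\DT(f)$ is the least number of adaptive
queries to the input that always suffices to determine $f$. The \textbf{block
sensitivity} $\bls(f)$ is the largest $b$ for which some input has $b$ disjoint
sets of variables, each of which changes the value of $f$ when flipped.

The \textbf{composition} $f\circ g$ is obtained by replacing each variable of
$f$ with a copy of $g$ on its own variables, and $f^{\circ r}$ is the $r$-fold
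composition of $f$ with itself. Clearly $\deg(f\circ g)\le\deg(f)\deg(g)$. We
use two known facts.

\begin{fact}[\cite{Tal,Mon}]\label{DTcomp}
For Boolean functions $f$ and $g$, $\DT(f\circ g)=\DT(f)\DT(g)$.
\end{fact}

\begin{fact}[{see \cite[Chapter 1]{OD}}]\label{sparse}
The coefficients of a Boolean function of degree $d\ge1$ are integer multiples
of $2^{1-d}$. By Parseval's identity, it has at most $4^{d-1}$ monomials.
\end{fact}

\subsection{Derivatives and influence}

For $B\subseteq[n]$, let
\[
\partial_Bf:=\E_{x_B}\big[x^Bf(x)\big]=\sum_{S\supseteq B}\hat f(S)\,x^{S\setminus B}.
\]
This is a function of the variables outside $B$, of degree at most $\deg(f)$.
The set $B$ is a maximal monomial exactly when $\partial_Bf$ is a nonzero
constant. If $B$ and $B'$ are disjoint then
$\partial_{B\cup B'}=\partial_B\partial_{B'}$. If $B\neq\emptyset$ and $f$ does
not depend on the variables in $B$, then $\partial_Bf=0$.

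The influence of a variable is the probability that flipping it changes $f$ at
a uniformly random input. The influences sum to $\sum_S|S|\hat f(S)^2\le\deg(f)$.

\begin{fact}\label{small}
A Boolean function $f$ has at most $\deg(f)$ disjoint controlling sets of size
at most two.
\end{fact}
\begin{proof}
The influences of a nonconstant Boolean function of at most two variables sum to
at least $1$. Averaging over the remaining variables, the influences of $f$
within each such set also sum to at least $1$.
\end{proof}

\section{Superlinearly many maximal monomials}\label{sec_construction}

\subsection{Overview}

We work with \emph{levers}, a notion between maximal monomials and controlling
sets. The number of disjoint levers is supermultiplicative under composition, so
it is enough to find one function with more disjoint levers than its degree.

That function is built as follows. We take many \emph{committees}, each with $m$
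members, and assign to each committee a random monomial of the iterated sort
function. Any member can take over its committee. It can then set all the inputs
in the committee's monomial, and so it controls the output. A term of the
resulting polynomial pays about $2m$ in degree for each committee that it
touches. If no term touches more than a fifth of the committees, the members
outnumber the degree.

In the last step we turn levers into maximal monomials, at a polylogarithmic
cost in the degree.

\subsection{Levers}

\begin{defn}
A nonempty set $B$ is a \emph{lever} of $f$ if $|\partial_Bf|$ is a nonzero
constant.
\end{defn}

Every maximal monomial of a nonconstant function is a lever. Every lever
controls $f$, since $\partial_Bf$ vanishes at any assignment to the other
variables that makes $f$ constant.

\begin{lem}\label{comp}
Let $f$ and $g$ be Boolean, and let $B$ be a lever of $f$. For each $i\in B$,
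let $B_i$ be a lever of the $i$th copy of $g$ in $f\circ g$. Then
$\bigcup_{i\in B}B_i$ is a lever of $f\circ g$. If $B$ and all the $B_i$ are
maximal monomials, so is their union.
\end{lem}
\begin{proof}
Write $g_i$ for the $i$th copy, so that
$f\circ g=\sum_S\hat f(S)\prod_{i\in S}g_i$. The operator $\partial_{B_i}$
annihilates the terms with $i\notin S$. Hence
\[
\partial_{\,\bigcup_i B_i}(f\circ g)=(\partial_Bf)\big((g_j)_{j\notin B}\big)\cdot\prod_{i\in B}\partial_{B_i}g_i ,
\]
and both claims follow.
\end{proof}

In particular, if $f$ has $L$ disjoint levers and $g$ has $L'$, then $f\circ g$
has $LL'$, obtained by using the same lever of $g$ in every copy. The same holds
for maximal monomials.

\subsection{The sort function}

Up to naming and negating variables, Ambainis's sort function \cite{Amb} is
\begin{equation}\label{sort}
\Sort(u_0,u_1,v_0,v_1):=u_0\cdot\frac{v_0+v_1}{2}+u_1\cdot\frac{v_0-v_1}{2}.
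\end{equation}
It is Boolean, because one of the two fractions is $0$ and the other is $\pm1$.
Let $\Sort_k:=\Sort^{\circ k}$, with $\Sort_0$ a single variable. This function
has $4^k$ variables.

A monomial of $\Sort_{k+1}$ is specified by choosing one of $u_0,u_1$, one of
$v_0,v_1$, and a monomial in each of the two chosen copies of $\Sort_k$.
Distinct choices give distinct sets. So $\Sort_k$ has $4^{2^k-1}$ monomials, all
of size $2^k$, and therefore all maximal. Since $\{u_0,v_0\}$ and $\{u_1,v_1\}$
are disjoint, Lemma \ref{comp} gives $\mm(\Sort_k)=2^k$.

\begin{lem}\label{branch}
Let $P$ be a uniformly random monomial of $\Sort_k$. Each variable lies in $P$
with probability $2^{-k}$, and for each monomial $M$ of $\Sort_k$,
\[
\Pr[P\cap M\neq\emptyset]\le\frac{4}{k+4}.
\]
\end{lem}
\begin{proof}
The choices that specify $P$ are uniform and independent, which gives the first
claim. We show by induction that the probability in the second claim is a number
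$p_k$ independent of $M$, with $p_0=1$. In $\Sort_{k+1}$, the set $P$ meets $M$
on the $u$ side if it chooses the same copy as $M$ and meets $M$ within that
copy. This has probability $p_k/2$. The same holds independently on the $v$
side, so
\[
p_{k+1}=1-(1-p_k/2)^2=p_k(1-p_k/4).
\]
Therefore $1/p_{k+1}\ge(1+p_k/4)/p_k=1/p_k+1/4$, and $1/p_k\ge1+k/4$.
\end{proof}

This is the classical estimate for the survival of a critical branching process.
The expected \emph{size} of $P\cap M$ is $1$ for every $k$.

\subsection{Committees}

Using a tournament to make conjunctions mutually exclusive is a standard device
(see e.g.\ \cite{BHT}). We need a version in which each participant can win by
setting only its own variables.

\begin{defn}\label{committee}
Let $P$ be a nonempty set and $m\ge2$. A \emph{committee} for $P$ has members
$1,\dots,m$. Member $j$ owns the variables $t_{jl}$ for $l\in[m]\setminus\{j\}$
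and $y_{ji}$ for $i\in P$. Put $\epsilon_{jl}=1$ if $j<l$ and
$\epsilon_{jl}=-1$ if $j>l$, and let
\[
W_j:=\prod_{l\ne j}\frac{1+\epsilon_{jl}\,t_{jl}t_{lj}}{2}\in\{0,1\}.
\]
Member $j$ \emph{wins} if $W_j=1$. For $i\in P$, the committee's \emph{output}
$Y_i$ is $y_{ji}$ if member $j$ wins, and is $1$ if no member wins.
\end{defn}

Two members $j\neq l$ cannot both win, since they require opposite values of
$t_{jl}t_{lj}$. So the outputs are well defined. Expanding the product shows that
\begin{equation}\label{dW}
\partial_{\{t_{jl}\,:\,l\neq j\}}W_j=\pm2^{-(m-1)}\prod_{l\ne j}t_{lj}.
\end{equation}

\begin{lem}\label{bulk}
For every nonempty $U\subseteq P$, the product $\prod_{i\in U}Y_i$ has degree at
most $2(m-1)+|U|$.
\end{lem}
\begin{proof}
Since there is at most one winner,
$\prod_{i\in U}Y_i=1+\sum_{j}W_j\cdot\big(\prod_{i\in U}y_{ji}-1\big)$.
\end{proof}

The point is that the term $2(m-1)$ is paid once, however large $U$ is.

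\subsection{A function with more levers than its degree}

Let $P_1,\dots,P_\nu$ be monomials of $\Sort_k$, not necessarily distinct. For
each $c\in[\nu]$ take a committee for $P_c$ with $m$ members, on its own
variables, and call its outputs $Y^c_i$. Define the Boolean function
\begin{equation}\label{Fdef}
F:=\Sort_k(X_1,\dots,X_{4^k}),\qquad\text{where}\quad X_i:=\prod_{c\,:\,i\in P_c}Y_i^c
\end{equation}
and an empty product is $1$.

\begin{lem}\label{levers}
The set of variables owned by any one member is a lever of $F$. Thus the
variables of $F$ are partitioned into $m\nu$ levers of equal size.
\end{lem}
\begin{proof}
Consider member $j$ of committee $c$. For $i\in P_c$, let
$Z_i:=\prod_{c'\ne c\,:\,i\in P_{c'}}Y_i^{c'}$. Neither the $Z_i$, nor the $X_i$
with $i\notin P_c$, depend on the variables of committee $c$.

Fix all variables other than $(y_{ji})_{i\in P_c}$. If $W_j=0$, then $F$ does not
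depend on the remaining variables. If $W_j=1$, then $X_i=y_{ji}Z_i$ for
$i\in P_c$, and the other $X_i$ are fixed. As $P_c$ is a maximal monomial of
$\Sort_k$, in both cases we obtain
\[
\partial_{\{y_{ji}\,:\,i\in P_c\}}F=W_j\cdot\widehat{\Sort_k}(P_c)\cdot\prod_{i\in P_c}Z_i .
\]
Now differentiate in the variables $t_{jl}$ with $l\ne j$. They occur only in
the factor $W_j$. By (\ref{dW}), the result has constant absolute value
$2^{-(m-1)}|\widehat{\Sort_k}(P_c)|\neq0$.
\end{proof}

\begin{lem}\label{Fdeg}
With $M$ ranging over the monomials of $\Sort_k$,
\[
\deg(F)\le\max_M\Big(2(m-1)\cdot\big|\{c:P_c\cap M\ne\emptyset\}\big|+\sum_{c}|P_c\cap M|\Big).
\]
\end{lem}
\begin{proof}
The function $F$ is a linear combination of the products
$\prod_{i\in M}X_i=\prod_c\prod_{i\in P_c\cap M}Y_i^c$. Apply Lemma \ref{bulk}
to each $c$ with $P_c\cap M\neq\emptyset$.
\end{proof}

\begin{prop}\label{gadget}
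Let $k=20$, $m=51$ and $\nu=700\cdot2^{20}$. The monomials $P_1,\dots,P_\nu$ can
be chosen so that $F$ has $51\nu$ disjoint levers and $\deg(F)\le22\nu$.
\end{prop}
\begin{proof}
Choose the $P_c$ uniformly and independently, and write $K=2^{20}$. By Lemma
\ref{branch}, a fixed monomial $M$ meets each $P_c$ with probability at most
$1/6$. By Hoeffding's inequality, it meets more than $\nu/5$ of them with
probability at most
\[
\exp(-2\nu/30^2)<e^{-1.5K}.
\]
There are fewer than $4^K$ monomials, and $4^Ke^{-1.5K}<1/2$.

Next, the number of $P_c$ containing a given variable is binomial with mean
$700$. By the Chernoff bound it exceeds $1400$ with probability at most
$e^{-700/3}$, and $4^{20}e^{-700/3}<1/2$.

So for some choice, every monomial meets at most $\nu/5$ of the $P_c$ and every
variable lies in at most $1400$ of them. The second property gives
$\sum_c|P_c\cap M|\le1400K=2\nu$ for every $M$. By Lemma \ref{Fdeg},
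$\deg(F)\le100\cdot\nu/5+2\nu=22\nu$. Lemma \ref{levers} supplies the levers.
\end{proof}

Fix this function $F$, and put $\Delta_0:=22\nu$. We have
$2^{33}<\Delta_0<2^{34}$, so $\Delta_0^{0.035}<2^{1.19}<51/22$. Lemma
\ref{comp} now gives the following.

\begin{coro}\label{power}
For each $r\ge1$, the function $F^{\circ r}$ has degree at most
$\Delta:=\Delta_0^r$, and its variables are partitioned into
$L:=(51\nu)^r\ge\Delta^{1.035}$ levers of equal size.
\end{coro}

\begin{proof}[Proof of Corollary \ref{lines}]
Regard each lever of $F^{\circ r}$ as a single coordinate, so that $n=L$ and
$\Sigma$ is the set of assignments to a lever. Levers are controlling, so the
function is nonconstant on every axis-parallel line. Each monomial involves at
most $\Delta\le n^{1/1.035}\le n^{0.97}$ coordinates.
\end{proof}

\subsection{From levers to maximal monomials}

The derivative along a lever is constant up to a sign. To cancel the sign, we
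use logarithmically many copies of the function to select a lever, in the way
that a cell is addressed in the cheat sheets of \cite{ABK}. We then multiply by
the sign belonging to the selected lever.

\begin{lem}\label{convert}
Let $f$ be a Boolean function of degree at most $\Delta$ with $2^\ell$ disjoint
levers, where $\ell\ge1$, and let $w\ge1$. There is a Boolean function $G$ with
$w\le\deg(G)\le w+2\ell\Delta$ which has $2^\ell$ disjoint maximal monomials,
each of size at least $w$.
\end{lem}
\begin{proof}
Index the levers as $B_a$ for $a\in\{\pm1\}^\ell$. Write
$\partial_{B_a}f=c_a\sigma_a$, where $c_a>0$ is a constant and $\sigma_a$ is
$\pm1$-valued. Then $\sigma_a$ has degree at most $\Delta$ and does not depend
on the variables in $B_a$.

Take disjoint copies $x^{(1)},\dots,x^{(\ell)}$ of the variables of $f$, and for
each $a$ take a set $Z_a$ of $w$ new variables. Define
\[
G:=\sum_{a\in\{\pm1\}^\ell}z^{Z_a}\prod_{t=1}^{\ell}
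\left(\frac{1+a_tf(x^{(t)})}{2}\cdot\sigma_a(x^{(t)})\right).
\]
At each input, the summand with $a=(f(x^{(1)}),\dots,f(x^{(\ell)}))$ is $\pm1$
and all the others vanish. So $G$ is Boolean, and $\deg(G)\le w+2\ell\Delta$.

Let $M_a$ consist of $Z_a$ together with the $\ell$ copies of $B_a$. These sets
are pairwise disjoint. The operator $\partial_{Z_a}$ annihilates every summand
except the one indexed by $a$. Since $\sigma_a$ does not depend on $B_a$,
\[
\partial_{M_a}G=\prod_{t=1}^\ell\left(\frac{a_t}{2}\,(\partial_{B_a}f)(x^{(t)})\,\sigma_a(x^{(t)})\right)
=\prod_{t=1}^\ell\frac{a_tc_a}{2}.
\]
This is a nonzero constant, so $M_a$ is a maximal monomial. In particular,
$\deg(G)\ge|M_a|\ge w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f=F^{\circ r}$, with $\Delta$ and $L$ as in Corollary \ref{power}. Apply
Lemma \ref{convert} with $\ell=\lfloor\log_2L\rfloor=\Theta(\log\Delta)$ and
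$w=2\ell^2\Delta$. The degree $d$ of $G$ satisfies $w\le d\le(1+1/\ell)w$. Hence
the maximal monomials $M_a$ have size $(1-o(1))d$ as $r\to\infty$, and
$d=O(\Delta\log^2\Delta)$. Their number is $2^\ell>\Delta^{1.035}/2$, which
exceeds $d^{1.03}$ for large $r$.
\end{proof}

\noindent\textbf{Remark:} A maximal monomial stays maximal when variables outside
it are fixed. So an algorithm that queries an arbitrary maximal monomial of the
current restriction may go through all the $M_a$ in turn, and make
$\Omega(d^{2.03})$ queries on every input. A better algorithm reads all the
$x^{(t)}$ and then a single set $Z_a$. Since $F$ has
$51\nu(50+2^{20})<2^{57}<\Delta_0^{1.75}$ variables, this shows
$\DT(G)=O(d^{1.8})$.

\section{Decision tree depth}\label{sec_depth}

Throughout this section we assume the hypothesis of Theorem \ref{depth}. The
proof adapts known techniques. We pass to a fractional packing by composition,
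in the spirit of Gilmer, Saks and Srinivasan \cite{GSS}. We then use a weighted
count of maximal monomials as a potential, as did Aaronson \cite{Aar} and
Kothari et al.\ \cite{KKWY}. Finally we remove the lower-order factors by
tensorization, following Tal \cite{Tal}.

\begin{lem}\label{frac}
Let $f$ be a nonconstant Boolean function of degree at most $d$. Under any
probability distribution on the maximal monomials of $f$, some variable belongs
to the random monomial with probability at least $d^{-\beta}$.
\end{lem}
\begin{proof}
Let $f$ have $n$ variables, and let $1/\tau$ be the largest of these
probabilities. Sample a monomial of the outermost copy of $f$ in $f^{\circ r}$,
and continue independently in each copy that it selects. By Lemma \ref{comp},
this produces a random maximal monomial of $f^{\circ r}$. It contains each
variable with probability at most $\tau^{-r}$.

Take $N=\lfloor\tau^r\rfloor$ independent samples, and let $q=2^j$ be the least
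power of two with $q!>n^r$. For fixed $f$ we have $q=O(r)$. A given variable
lies in $q$ or more samples with probability at most
$\binom{N}{q}\tau^{-rq}\le1/q!$. So for some outcome, every variable lies in
fewer than $q$ samples.

Now compose with $\Sort_j$, which has degree $q$ and $q$ disjoint maximal
monomials. In the copy of $\Sort_j$ that replaces a given variable, assign a
different one of these monomials to each sample containing that variable. By
Lemma \ref{comp}, we obtain $N$ disjoint maximal monomials of
$f^{\circ r}\circ\Sort_j$. Hence $\lfloor\tau^r\rfloor\le C(d^rq)^\beta$. Taking
$r$th roots and letting $r\to\infty$ gives $\tau\le d^\beta$.
\end{proof}

Let $\varphi(j):=6^jj!$. For nonconstant $f$, define
\[
\Phi(f):=\sum_{M\text{ a maximal monomial of }f}\varphi(|M|),
\]
and put $\Phi(f):=0$ for constant $f$.

\begin{lem}\label{drop}
If $f$ is a nonconstant Boolean function of degree at most $d$, there is a
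variable $i$ such that both restrictions $f'$ of $f$ obtained by fixing $x_i$
satisfy
\[
\Phi(f')\le\Big(1-\frac{1}{2d^\beta}\Big)\Phi(f).
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{frac} to the distribution proportional to $\varphi(|M|)$. It
gives a variable $i$ with $\sum_{M\ni i}\varphi(|M|)\ge d^{-\beta}\Phi(f)$.

Let $T$ be a maximal monomial of $f'$. Then $T$ or $T\cup\{i\}$ is a monomial of
$f$, so $T$ is contained in a maximal monomial $M$ of $f$. If $i\notin M$, then
$M$ has the same coefficient in $f'$ as in $f$, and so $T=M$. Otherwise
$T\subseteq M\setminus\{i\}$. For $M\ni i$ of size $s$,
\[
\sum_{T\subseteq M\setminus\{i\}}\varphi(|T|)
=\sum_{j=0}^{s-1}\frac{6^j(s-1)!}{(s-1-j)!}
\le e\cdot6^{s-1}(s-1)!\le\frac{\varphi(s)}{2}.
\]
Therefore $\Phi(f')\le\Phi(f)-\frac12\sum_{M\ni i}\varphi(|M|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Let $d=\deg(f)$, which we may assume is at least $1$. By Fact \ref{sparse},
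$\Phi(f)\le24^dd!$. Restrictions have degree at most $d$, and nonconstant
functions have $\Phi\ge1$. So repeatedly querying the variable given by Lemma
\ref{drop} makes the function constant after at most
\[
2d^\beta\ln(24^dd!)+1=O\big(d^{1+\beta}\log(2d)\big)
\]
queries. Applying this to $f^{\circ r}$ and using Fact \ref{DTcomp}, we get
$\DT(f)^r=O\big(d^{r(1+\beta)}\log(2d^r)\big)$. Take $r$th roots and let
$r\to\infty$.
\end{proof}

\section{Open problems and future directions}\label{sec_open}

\noindent\textbf{The exponent:} The infimum of the admissible $\beta$ in Theorem
\ref{depth} lies between $1.03$ and $2$. We have not tried to optimize the lower
bound. Is it strictly smaller than the corresponding exponent for block
sensitivity, which is at least $\log_36$? \\

\noindent\textbf{Monomials of top degree:} The monomials in Theorem \ref{main}
are slightly smaller than the degree. Can a function of degree $d$ have more than
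$d$ disjoint monomials of degree exactly $d$? A transitive function on $n$
variables has a fractional packing of such monomials of size $n/d$. So by the
argument of Lemma \ref{frac}, a negative answer would show that nonconstant
transitive functions have degree at least $\sqrt n$. \\

\noindent\textbf{A superquadratic separation:} The monomials $M_a$ contain
$\Omega(d^{2.03})$ variables in total, but an algorithm can skip most of them by
first finding out which $a$ is selected. In the pointer functions of \cite{GPW},
the information needed to make such a selection is hidden inside the blocks
themselves. Can the two ideas be combined to give $\DT(f)>\deg(f)^2$? By Fact
\ref{DTcomp}, a single example would be enough.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

Here we treat the algorithm behind (\ref{midj}), which uses only monomials of
top degree. In a \emph{round}, one chooses a monomial of top degree in the
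current nonconstant restriction and assigns values to its variables. A
\emph{run} is a sequence of rounds ending in a constant function.

\begin{prop}\label{runs}
There are Boolean functions of arbitrarily large degree $d$ with a run that
assigns $d^2\cdot2^{\Omega(\sqrt{\log d})}$ variables.
\end{prop}

\begin{fact}\label{pad}
If $D\ge2^j$, there is a Boolean function whose monomials all have size $D$ and
include $2^j$ pairwise disjoint sets.
\end{fact}
\begin{proof}
For $j=0$ take parity. Otherwise write $D=D'+D''$ with $D',D''\ge2^{j-1}$. In
(\ref{sort}), replace $u_0,u_1$ by copies of the function for $(D',j-1)$, and
$v_0,v_1$ by copies of the function for $(D'',j-1)$. The terms $u_0v_0$ and
$u_1v_1$ each contribute $2^{j-1}$ disjoint monomials.
\end{proof}

\begin{lem}\label{step}
Let $g$ be Boolean of degree $w\ge1$, with a run of $r$ rounds, and let $h$ be
Boolean of degree $D\ge4r$. There is a Boolean function of degree $D+w$ which can
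be reduced to $\pm h$ in $2r$ rounds, each assigning more than $D$ variables.
\end{lem}
\begin{proof}
By Fact \ref{pad}, there is a function $P$ of degree $D$ with $2r$ disjoint
monomials of size $D$. With $g_0,g_1$ copies of $g$, and all four functions on
disjoint variables, consider
\[
\Sort(g_0,g_1,h,P)=g_0\cdot\frac{h+P}{2}+g_1\cdot\frac{h-P}{2}.
\]
We perform the given run on both copies of $g$. In each round, take a copy whose
current degree is largest. Let $S$ be the next monomial in its run, and let $T$
be an unused one of the disjoint monomials of $P$. Both sets are nonempty, so
$S\cup T$ arises only from the product of that copy with $P$, and its
coefficient is nonzero. It has top degree, and it is therefore a legal choice.
Assign $S$ as in the run and $T$ arbitrarily. After $2r$ rounds, $g_0$ and $g_1$
equal the same constant, and what remains is $\pm h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{runs}]
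Suppose $g$ has degree $w$ and a run of $r=\rho w$ rounds, where $\rho\ge1$.
Starting from parity on $4r$ variables, apply Lemma \ref{step} with this $g$ a
total of $t=\lceil8\rho\rceil$ times. Since $8r\le tw\le9r$, the resulting
function has degree $w'=4r+tw\in[12r,13r]$. It has a run of $r'=2rt+1$ rounds,
each assigning at least $4r\ge4w'/13$ variables. The ratio $\rho'=r'/w'$
satisfies
\[
\frac43\rho\le2\rho\cdot\frac{tw}{4r+tw}\le\rho'\le3\rho .
\]
Begin with a single variable, for which $w=r=1$, and repeat this construction
$j$ times. The final ratio is at least $(4/3)^j$. Since
$12w\le w'\le13\rho w$ at each stage, the final degree $d$ satisfies
$12^j\le d\le2^{O(j^2)}$. The final run assigns at least
$\frac{4}{13}(4/3)^jd^2$ variables, and $j=\Omega(\sqrt{\log d})$.
\end{proof}

\end{document}
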